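\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{observation}[equation]{Observation}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DPD}[1]{\dim\partial^{<\infty}(#1)}
\newcommand{\WR}{\mathrm{WR}}
\newcommand{\BWR}{\underline{\mathrm{WR}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\diagRO}{\mathrm{diagRO}}
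\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\eps}{\varepsilon}

\title{Waring Decompositions from Partial Derivatives\\ in Few Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhargava and Tengse (2024) asked whether a form whose partial derivatives span a space of dimension $r$ has Waring rank polynomial in $r$ and in its number of variables $n$. We study this question when $n$ is small compared to $r$ and the degree $d$ is arbitrary.

We show that the Waring rank is at most $d\cdot n\cdot n!\cdot r$. This answers the question positively for $n=O(\log r/\log\log r)$, and gives $r^{O(\log\log r)}$ for $n=O(\log r)$. The same argument diagonalizes, with polynomial overhead, every commutative ROABP of width $w$ whose coefficient matrices are generated by $O(\log w/\log\log w)$ commuting matrices.

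We then give a variant of the dimension of partial derivatives that provably captures the \emph{border} Waring rank of log-variate forms up to a polynomial. It is the least colength of an integrally closed ideal inside the apolar ideal. Finally, we show that every form is within relative distance $\delta$ of a sum of $4^n r/\delta^2$ powers.

Our main tools are multiplier ideals and Lech's inequality. We do not settle the question for general $n$.
\end{abstract}

\section{Introduction}

Suppose that all the partial derivatives of a form (a homogeneous polynomial) $f$ of degree $d$ fit in a vector space of dimension $r$. How many terms does it take to write $f$ as follows?
\begin{equation}\label{eq:waring}
f(x_1,\ldots,x_n)=\ip{\va_1}{\vx}^d+\cdots+\ip{\va_R}{\vx}^d,\qquad \va_1,\ldots,\va_R\in\C^n .
\end{equation}

The least such $R$ is the \emph{Waring rank} $\WR(f)$. The least $R$ for which $f$ is a limit of such sums is the \emph{border Waring rank} $\BWR(f)$. We write $\DPD{f}$ for the dimension of the span of the partial derivatives of $f$, of all orders.

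\subsubsection*{Dimension of partial derivatives}

The method of Nisan and Wigderson~\cite{NW97} gives $\DPD{f}\le(d+1)\BWR(f)$. Bhargava and Tengse~\cite{BT24}, following Ramya and Tengse~\cite{RT22}, asked for a converse.

\begin{question}\label{q:main}
Is $\WR(f)$ bounded by a polynomial in $n$ and $\DPD{f}$, for every $n$-variate form $f$?
\end{question}

Several consequences of a positive answer are known unconditionally. The dimension of partial derivatives bounds the cactus rank~\cite{BR13} and the width of a commutative read-once oblivious ABP~\cite{BT24}. Forms with few partial derivatives also have explicit hitting sets of polynomial size, by recent work of Bhardwaj et al.~\cite{BLMSSS26}, who list Question~\ref{q:main} as open. None of these results produces an expression like~\eqref{eq:waring}.

A negative answer would need a new lower bound technique, because linear rank methods cannot certify more than the cactus rank (see~\cite{B26}). Some equations that go beyond cactus rank are known~\cite{DM26}, but they do not give superpolynomial gaps.

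\subsection{Log-variate forms}

A family of forms is \emph{log-variate} if its number of variables is logarithmic in its complexity. This regime has been studied in identity testing~\cite{FGS18,BS21}. The paper~\cite{BT24} closes by asking for a new hardness measure against powering circuits and diagonal ROABPs, and points to the log-variate case as a reason to want one.

Having few variables does not make Question~\ref{q:main} trivial, since the degree can be almost as large as $r=\DPD{f}$. Counting monomials gives $\WR(f)\le\binom{n+d-1}{d}$. For $n=O(\log r)$ and $d=r^{\Omega(1)}$ this is $r^{\Theta(n)}$, which is superpolynomial as soon as $n$ is unbounded.

\subsection{Our contribution}

Throughout, forms are nonzero and have degree $d\ge1$. Our first bound is linear in the dimension of partial derivatives.

\begin{theorem}\label{thm:exact}
Every $n$-variate form $f$ of degree $d$ satisfies $\WR(f)\le d\cdot n\cdot n!\cdot\DPD{f}$.
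\end{theorem}

As $d<\DPD{f}\le(d+1)\BWR(f)$, we get the following.

\begin{corollary}\label{cor:exact}
Let $f$ be an $n$-variate form of degree $d$, and let $r=\DPD{f}$.
\begin{enumerate}
\item If $n=O(\log r/\log\log r)$, then $\WR(f)\le r^{O(1)}$.
\item If $n=O(\log r)$, then $\WR(f)\le r^{O(\log\log r)}$.
\item For every $n$, we have $\WR(f)\le d(d+1)\cdot n\cdot n!\cdot\BWR(f)$.
\end{enumerate}
\end{corollary}

For comparison with the last item, forms of border rank $R$ are known to have Waring rank at most $d\cdot4^R$~\cite{DGIJL24} and at most $d\cdot R^{O(\sqrt R)}$~\cite{S25}, for any $n$.

\paragraph*{Commutative and diagonal ROABPs.}
Ramya and Tengse~\cite{RT22} showed that a positive answer to Question~\ref{q:main} would make commutative and diagonal ROABPs polynomially equivalent. We obtain this equivalence when the algebra of coefficient matrices has few generators. Here the number of variables is unrestricted.

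\begin{theorem}\label{thm:roabp}
Suppose that an $n$-variate polynomial $f$ has a commutative ROABP of width $w$, all of whose coefficient matrices are polynomials in $k\ge1$ commuting matrices. Then $\diagRO(f)\le n\cdot k\cdot k!\cdot w$.
\end{theorem}

\paragraph*{A measure that captures border rank.}
The number $\DPD{f}$ is the colength of the apolar ideal $f^\perp$ in $\C[\vt]$. We change this definition in one place.

\begin{definition}\label{def:IC}
For a form $f$, let $\IC(f)$ be the least value of $\dim\C[\vt]/J$ over all \emph{integrally closed} ideals $J\subseteq f^\perp$ whose only zero is the origin.
\end{definition}

\begin{theorem}\label{thm:measure}
Every $n$-variate form $f$ of degree $d$ satisfies
\[
\frac{\IC(f)}{4^n\,(d+1)}\;\le\;\BWR(f)\;\le\;\IC(f)^2 .
\]
\end{theorem}

So for log-variate forms, $\IC$ is a lower bound measure that is always tight up to a polynomial. This turns the log-variate, border version of Question~\ref{q:main} into a statement about ideals.

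\begin{corollary}\label{cor:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] Every $n$-variate form satisfies $\BWR(f)\le(2^n\cdot\DPD{f})^{O(1)}$.
\item[(b)] Every ideal of colength $r$ in $\C[t_1,\ldots,t_n]$ whose only zero is the origin contains an integrally closed ideal with the same zero set and colength $(2^nr)^{O(1)}$.
\end{enumerate}
\end{corollary}

\paragraph*{Approximate decompositions.}
If a small error is allowed, then $n!$ can be replaced by $4^n$. Below, $\|\cdot\|$ is the Euclidean norm of a form viewed as a symmetric tensor.

\begin{theorem}\label{thm:approx}
For every $n$-variate form $f$ and every $0<\delta\le1$, there is a sum $g$ of at most $4^n\cdot\DPD{f}/\delta^2$ many $d$-th powers of linear forms with $\|f-g\|\le\delta\|f\|$.
\end{theorem}

\paragraph*{Techniques and scope.}
For Theorems~\ref{thm:exact} and~\ref{thm:roabp}, we place the apolar scheme on a complete intersection curve and interpolate along its branches. Lech's inequality~\cite{L60} bounds the size of the curve, and a Briançon--Skoda type argument bounds the precision needed on each branch. The interpolation step is the one in Saxena's duality trick~\cite{S08}.

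The lower bound in Theorem~\ref{thm:measure} takes limits of ideals of points, as in border apolarity~\cite{BB21}. We thicken the points first, and recover them after the limit with a multiplier ideal. Passing between powers of an ideal and the ideal itself in this way is an idea of Ein, Lazarsfeld and Smith~\cite{ELS01}.

Theorem~\ref{thm:approx} is a short finite-dimensional version of a standard estimate for trace class Hankel forms (see~\cite{JPR87}), followed by Maurey's sampling argument~\cite{P81}.

These results fall short of answering Question~\ref{q:main} in general. In particular they give nothing for the $m\times m$ determinant, which has $m^2$ variables but only $2^{\Theta(m)}$ independent derivatives; see~\cite{JCK26} for that problem.

\section{Preliminaries}

All polynomials are over $\C$.

\paragraph*{Notation}
\begin{itemize}
\item We write $\mm$ for the ideal generated by the variables of $\C[\vt]$. An ideal is \emph{$\mm$-primary} if its only zero is the origin. The \emph{colength} of an ideal $I$ is $\dim\C[\vt]/I$.
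\item The pairing $\ip{\va}{\vx}=\sum_ia_ix_i$ is bilinear.
\item For a power series $P(s)$, we write $[s^i]P$ for its $i$-th coefficient and $\ord P$ for its order of vanishing at $0$.
\item For $g\in\C[\vt]$, the operator $D_g$ is obtained by replacing each $t_i$ by $\partial/\partial x_i$.
\end{itemize}

\subsection{Formal definitions}

\begin{definition}[ROABPs]
An \emph{ROABP of width $w$} for $f$ is an identity $f=\mathbf{u}^{\intercal}M_1(x_1)\cdots M_n(x_n)\mathbf{v}$, with $\mathbf{u},\mathbf{v}\in\C^w$ and each $M_i$ a univariate polynomial with $w\times w$ coefficient matrices. It is \emph{commutative} if all these matrices commute, and \emph{diagonal} if they are all diagonal. The least width of a diagonal ROABP is denoted by $\diagRO(f)$. Equivalently, it is the least number of products $g_1(x_1)\cdots g_n(x_n)$ that sum to $f$.
\end{definition}

\begin{definition}[Apolarity]
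For a form $f$, let $f^\perp=\{g\in\C[\vt]:D_gf=0\}$ and $\lambda_f(g)=(D_gf)(\mathbf 0)$.
\end{definition}

We apply linear functionals on $\C[\vt]$ to elements of $\C[\vt][\vx]$ coefficientwise.

\begin{observation}\label{obs:apolar}
Let $f$ be a form of degree $d$.
\begin{enumerate}
\item The ideal $f^\perp$ is $\mm$-primary, and its colength is $\DPD{f}$.
\item Every ideal contained in $\ker\lambda_f$ is contained in $f^\perp$.
\item $\lambda_f(\ip{\vt}{\vx}^d)=d!\cdot f(\vx)$.
\item If $f=\sum_i\ip{\va_i}{\vx}^d$ and $g$ is a form of degree $d$, then $\lambda_f(g)=d!\sum_ig(\va_i)$.
\end{enumerate}
\end{observation}
\begin{proof}
The map $g\mapsto D_gf$ has kernel $f^\perp\supseteq\mm^{d+1}$, and its image is the span of the derivatives. If $\lambda_f(gh)=0$ for all $h$, then all Taylor coefficients of $D_gf$ vanish. The last two items follow from the multinomial theorem.
\end{proof}

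We use the standard algebraic description of border rank, which goes back to Alder~\cite{A84}.

\begin{theorem}\label{thm:alder}
If $\BWR(f)\le R$, then there are $\va_1,\ldots,\va_R\in\C[\eps,\eps^{-1}]^n$ with $\sum_i\ip{\va_i(\eps)}{\vx}^d\in f+\eps\,\C[\eps][\vx]$.
\end{theorem}

\subsection{Concepts from algebra}

\subsubsection*{Arcs and integral closure}

\begin{definition}[Arc ideals]
An \emph{arc} is a tuple $\gamma\in\C[s]^k$. It is \emph{centered} if $\gamma(0)=\mathbf 0$. For $c\ge1$, let
\[
Q(\gamma,c)=\{g\in\C[t_1,\ldots,t_k]:\ \ord g(\gamma(s))\ge c\}.
\]
\end{definition}

This ideal depends only on $\gamma$ modulo $s^c$. So we may allow power series as arcs, and we may always assume $\deg\gamma<c$. It is the common kernel of the functionals $g\mapsto[s^i]g(\gamma)$ for $i<c$, so linear algebra gives the following.

\begin{observation}\label{obs:functional}
If a linear functional $\lambda$ vanishes on $\bigcap_{j\le q}Q(\gamma_j,c_j)$, then there are scalars $\alpha_{j,i}$ such that
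$\lambda(g)=\sum_{j\le q}\sum_{i<c_j}\alpha_{j,i}\,[s^i]g(\gamma_j(s))$ for all $g$.
\end{observation}

An element $g$ is \emph{integral} over an ideal $J$ if $g^m+b_1g^{m-1}+\cdots+b_m=0$ for some $m\ge1$ and $b_i\in J^i$. The ideal is \emph{integrally closed} if it contains all such elements. Intersections of integrally closed ideals are integrally closed. So are the powers of $\mm$, which shows that $\IC(f)$ is finite.

\begin{theorem}[Valuative criterion; see {\cite[Section 9.6.A]{Laz04}}]\label{thm:valuative}
Let $J$ be $\mm$-primary. Then $g$ is integral over $J$ if and only if $\ord g(\gamma)\ge\min_{h\in J}\ord h(\gamma)$ for every nonzero centered arc $\gamma$.
\end{theorem}

\subsubsection*{Multiplicity}

Let $I\subseteq\C[t_1,\ldots,t_k]$ be $\mm$-primary, let $\cO$ be the local ring of $\C^k$ at the origin, and let $e(I)$ be the Hilbert--Samuel multiplicity of $I\cO$.

\begin{theorem}\label{thm:mult}
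\leavevmode
\begin{enumerate}
\item If $g_1,\ldots,g_k$ are general linear combinations of a finite generating set of $I$, then $\dim\cO/(g_1,\ldots,g_k)=e(I)$ \textup{(see \cite[Chapters 8 and 11]{HS06})}.
\item \textup{(Lech's inequality~\cite{L60})} $e(I)\le k!\cdot\dim\C[\vt]/I$.
\end{enumerate}
\end{theorem}

\subsubsection*{Multiplier ideals}

Let $\fa\subseteq\C[t_1,\ldots,t_k]$ be a nonzero ideal. A \emph{log resolution} of $\fa$ is a projective birational morphism $\pi:Y\to\C^k$, with $Y$ smooth, such that $\fa\cO_Y=\cO_Y(-F)$ for an effective divisor $F$, and such that $F$ together with the exceptional locus has simple normal crossings. One exists that is an isomorphism away from the zeros of $\fa$. Let $K$ be the effective divisor cut out by the Jacobian determinant of $\pi$. The \emph{multiplier ideal}
\[
\cJ(\fa)=H^0\bigl(Y,\cO_Y(K-F)\bigr)\subseteq\C[\vt]
\]
does not depend on the choice of $\pi$. All of the following can be found in~\cite[Chapter 9]{Laz04}.

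\begin{theorem}\label{thm:multiplier}
With the notation above, the following hold.
\begin{enumerate}
\item The ideal $\cJ(\fa)$ is integrally closed and contains $\fa$. If $\fa\subseteq\fb$, then $\cJ(\fa)\subseteq\cJ(\fb)$.
\item \textup{(Local vanishing)} $H^i(Y,\cO_Y(K-jF))=0$ for all $i,j\ge1$.
\item \textup{(Skoda)} $\cJ(\fa^k)\subseteq\fa$.
\item \textup{(Restriction)} If $H$ is a hyperplane and $\fa|_H\ne0$, then $\cJ(\fa|_H)\subseteq\cJ(\fa)|_H$. Here the first multiplier ideal is computed on $H$.
\item If $P$ is the ideal of a smooth irreducible subvariety of codimension $c$, then $\cJ(P^c)=P$.
\end{enumerate}
\end{theorem}

\section{Constructing Waring decompositions from apolarities}

\subsection{Covering an ideal by short arcs}

\begin{lemma}\label{lem:arcs}
Let $I\subseteq\C[t_1,\ldots,t_k]$ be $\mm$-primary. Then there are centered arcs $\gamma_1,\ldots,\gamma_q$ and positive integers $c_1,\ldots,c_q$ such that
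\[
\bigcap_{j\le q}Q(\gamma_j,c_j)\subseteq I\qquad\text{and}\qquad\sum_{j\le q}c_j=k\cdot e(I).
\]
\end{lemma}
\begin{proof}
If $k=1$ then $I=(t^{e(I)})$, and the arc $\gamma(s)=s$ works. So let $k\ge2$.

Fix a log resolution $\pi:Y\to\C^k$ of $I$ that is an isomorphism away from the origin, and write $I\cO_Y=\cO_Y(-F)$. The support of $F$ is $\pi^{-1}(\mathbf 0)$, and it contains the support of $K$.

\begin{description}
\item[The curve.]
Let $g_1,\ldots,g_k$ be general linear combinations of generators of $I$. The divisor of $g_i\circ\pi$ is $F+H_i$, where $H_i$ is the zero divisor of $g_i$ as a section of $\cO_Y(-F)$. The generators of $I$ generate this line bundle. Hence, by Bertini's theorem:
\begin{itemize}
\item $C=H_1\cap\cdots\cap H_{k-1}$ is smooth of pure dimension one,
\item $C$ meets the support of $F$ in a finite set $\{p_1,\ldots,p_q\}$, and
\item $H_k$ contains none of the $p_j$.
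\end{itemize}
Let $m_j\ge1$ be the multiplicity of $F|_C$ at $p_j$, and set $c_j=k\,m_j$. Let $\gamma_j$ be the Taylor series of $\pi|_C$ in a local coordinate at $p_j$.

\item[The total order.]
Let $B=\cO/(g_1,\ldots,g_{k-1})$. By Theorem~\ref{thm:mult}, $g_1,\ldots,g_k$ is a system of parameters of $\cO$. So $B$ is Cohen--Macaulay of dimension one. Away from the origin, the scheme $C_0$ defined by $g_1,\ldots,g_{k-1}$ is isomorphic to an open part of $C$. Thus $B$ is generically reduced, and being Cohen--Macaulay, it is reduced.

The map $C\to C_0$ is proper, has finite fibers, and is birational. It is therefore the normalization. The colength of a nonzerodivisor of $B$ is the sum of its orders on the branches, and so
\[
e(I)=\dim B/(g_k)=\sum_j\ord_{p_j}(g_k\circ\pi|_C)=\sum_jm_j .
\]
This gives $\sum_jc_j=k\cdot e(I)$.

\item[The containment.]
Since $\cO_Y(-H_i)\cong\cO_Y(F)$, the Koszul complex of $H_1,\ldots,H_{k-1}$, twisted by $\cO_Y(K-kF)$, is an exact sequence
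\[
0\to\mathcal E_{k-1}\to\cdots\to\mathcal E_0\to\cO_C(K-kF)\to0,
\qquad
\mathcal E_i=\cO_Y\bigl(K-(k-i)F\bigr)^{\oplus\binom{k-1}{i}} .
\]
By local vanishing, none of the $\mathcal E_i$ has higher cohomology. Hence the restriction map
\[
\cJ(I^k)=H^0(Y,\mathcal E_0)\longrightarrow H^0\bigl(C,\cO_C(K-kF)\bigr)
\]
is surjective.

Now let $g\in\bigcap_jQ(\gamma_j,c_j)$. Then $g\circ\pi|_C$ is a section of $\cO_C(-kF)$, and hence of $\cO_C(K-kF)$. So some $h\in\cJ(I^k)$ agrees with $g$ on $\pi(C)=C_0$. As $B$ is reduced, $g-h$ lies in $(g_1,\ldots,g_{k-1})\cO\subseteq I\cO$. By Skoda's theorem, $h\in I$. Therefore $g\in I\cO\cap\C[\vt]$, which equals $I$ because $I$ is $\mm$-primary.\qedhere
\end{description}
\end{proof}

\begin{corollary}\label{cor:functional}
Let $\lambda$ be a linear functional on $\C[t_1,\ldots,t_k]$ that vanishes on an ideal of colength at most $w$. Then there are arcs $\gamma_j$, integers $c_j>\deg\gamma_j$ with $\sum_jc_j\le k\cdot k!\cdot w$, and scalars $\alpha_{j,i}$, such that
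\[
\lambda(g)=\sum_j\sum_{i<c_j}\alpha_{j,i}\,[s^i]g(\gamma_j(s))\qquad\text{for all }g .
\]
\end{corollary}
\begin{proof}
The ideal is the intersection of its primary components. Each component has a single zero, and their colengths add up to at most $w$. Translate each component to the origin, apply Lemma~\ref{lem:arcs} and Lech's inequality, and translate the arcs back. Then apply Observation~\ref{obs:functional}.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:exact} and \ref{thm:roabp}}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Apply Corollary~\ref{cor:functional} to $\lambda_f$, with $k=n$ and $w=\DPD{f}$. By Observation~\ref{obs:apolar},
\[
d!\cdot f(\vx)=\sum_j\sum_{i<c_j}\alpha_{j,i}\,[s^i]\ip{\gamma_j(s)}{\vx}^d .
\]
The polynomial $\ip{\gamma_j(s)}{\vx}^d$ has degree less than $d\,c_j$ in $s$. So all its coefficients are linear combinations of its values at any $d\,c_j$ distinct points. Each of these values is a $d$-th power of a linear form, and scalars can be absorbed into the powers. Thus $\WR(f)\le d\sum_jc_j\le d\cdot n\cdot n!\cdot\DPD{f}$.
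\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roabp}]
Let $\mathbf B=(B_1,\ldots,B_k)$ be the commuting matrices, and write $M_\ell(x_\ell)=G_\ell(x_\ell,\mathbf B)$ for polynomials $G_\ell(x_\ell,\vt)$. Define $\lambda(g)=\mathbf{u}^{\intercal}g(\mathbf B)\mathbf{v}$, so that $f=\lambda\bigl(\prod_\ell G_\ell(x_\ell,\vt)\bigr)$. The functional $\lambda$ vanishes on the ideal $\{g:g(\mathbf B)\mathbf{v}=0\}$, which has colength at most $w$.

Apply Corollary~\ref{cor:functional}, and let $G_{\ell,j}(x_\ell,s)$ be the remainder of $G_\ell(x_\ell,\gamma_j(s))$ modulo $s^{c_j}$. Then
\[
f=\sum_j\sum_{i<c_j}\alpha_{j,i}\,[s^i]\prod_{\ell\le n}G_{\ell,j}(x_\ell,s).
\]
The $j$-th product has degree less than $n\,c_j$ in $s$, and its value at any scalar $s$ is a product of univariates. Interpolation gives $\diagRO(f)\le n\sum_jc_j\le n\cdot k\cdot k!\cdot w$.
\end{proof}

\begin{remark}\label{rmk:necessary}
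A bound that is linear in $\DPD{f}$ and polynomial in $d$ must be at least exponential in $n$. Indeed, let $f$ be a general form of degree $2n$. Counting parameters gives $\WR(f)\ge\frac1n\binom{3n-1}{n-1}$, while $\DPD{f}\le2\binom{2n}{n}$. The ratio is $2^{\Omega(n)}$.
\end{remark}

\section{Integral closure and border Waring rank}

\subsection{From integrally closed ideals to border decompositions}

The cost of an arc in the previous section was its order $c$. For border rank, the cost is only the colength of $Q(\gamma,c)$, which can be much smaller.

\begin{lemma}\label{lem:border-arc}
Let $\gamma$ be an arc in $\C^n$, and let $W$ be the span of the forms $[s^i]\ip{\gamma(s)}{\vx}^d$ for $i<c$. Then every form in $W$ has border Waring rank at most the colength of $Q(\gamma,c)$.
\end{lemma}
\begin{proof}
The space $W$ is the image of the dual space of $\C[\vt]/Q(\gamma,c)$ under $\mu\mapsto\mu(\ip{\vt}{\vx}^d)$. So it suffices to bound the border rank by $\ell=\dim W$.

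Write $P(s)=\ip{\gamma(s)}{\vx}^d=\sum_iP_i\,s^i$. Let $i_1<i_2<\cdots<i_m$ be the indices $i$ for which $P_i$ is outside the span of the earlier coefficients. Then $P_{i_1},\ldots,P_{i_\ell}$ is a basis of $W$, and
\[
P(s)=\sum_{a\le m}u_a(s)\,P_{i_a},\qquad\text{where } u_a(s)=s^{i_a}+(\text{higher order terms}).
\]

Consider the $\ell\times\ell$ matrix $U(\eps)$ with entries $u_a(b\eps)=\eps^{i_a}\bigl(b^{i_a}+O(\eps)\bigr)$, for $a,b\in\{1,\ldots,\ell\}$. The generalized Vandermonde matrix $(b^{i_a})$ is invertible. So $U(\eps)$ is invertible for small $\eps\ne0$, and the entries of its inverse are $O(\eps^{-i_\ell})$.

Given $h=\sum_{a\le\ell}h_aP_{i_a}\in W$, let $\beta(\eps)=U(\eps)^{-1}(h_1,\ldots,h_\ell)^{\intercal}$. Then
\[
\sum_{b\le\ell}\beta_b(\eps)\,P(b\eps)=h+\sum_{a>\ell}O(\eps^{i_a-i_\ell})\,P_{i_a}.
\]
The left side is a combination of $\ell$ powers, and the right side tends to $h$ as $\eps\to0$.
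\end{proof}

\begin{lemma}\label{lem:upper}
$\BWR(f)\le\IC(f)^2$.
\end{lemma}
\begin{proof}
Let $J\subseteq f^\perp$ attain $\IC(f)$. By Theorem~\ref{thm:valuative}, for each $g\notin J$ there is an arc ideal that contains $J$ but not $g$. So $J$ is an intersection of arc ideals. Choosing them one at a time so that the intersection shrinks at each step, we need at most $\IC(f)$ of them. Each contains $J$, so each has colength at most $\IC(f)$.

The functional $\lambda_f$ vanishes on $J$. By Observations~\ref{obs:apolar} and~\ref{obs:functional}, $f$ is a sum of at most $\IC(f)$ forms, one from the space $W$ of each arc ideal. Now apply Lemma~\ref{lem:border-arc}.
\end{proof}

\subsection{From border decompositions to integrally closed ideals}

A limit of ideals of points need not be integrally closed. For example, $(t_1^2,t_2^2)$ is such a limit, and $t_1t_2$ is integral over it. We therefore take the limit of the $n$-th powers of the ideals of the points.

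\begin{lemma}\label{lem:lower}
$\IC(f)\le\binom{2n-1}{n}\,(d+1)\,\BWR(f)$.
\end{lemma}
\begin{proof}
Let $R=\BWR(f)$, and take $\va_1(\eps),\ldots,\va_R(\eps)$ from Theorem~\ref{thm:alder}. Let $p\ge0$ bound the orders of their poles at $\eps=0$, and set $M=2p+1$. With $\omega$ a primitive $(d+1)$-th root of unity, define
\[
\vz_{i,b}(\eps)=\omega^b\eps^M\va_i(\eps)\in\eps\,\C[\eps]^n,\qquad 1\le i\le R,\quad 0\le b\le d .
\]
Let $P_{i,b}\subseteq\C[\vt,\eps]$ be generated by the $n$ coordinates of $\vt-\vz_{i,b}(\eps)$. It is the ideal of a smooth curve of codimension $n$ in $\C^{n+1}$. Set
\[
P=\bigcap_{i,b}P_{i,b}\qquad\text{and}\qquad\fa=\bigcap_{i,b}P_{i,b}^{\,n}.
\]
Let $P_0$ and $\fa_0$ be the ideals of $\C[\vt]$ obtained from these by setting $\eps=0$. We will show that $J=\cJ(\fa_0)$ is admissible in Definition~\ref{def:IC} and has small colength.

\begin{description}
\item[$P_0\subseteq f^\perp$.]
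Define a $\C[\eps]$-linear map on $\C[\vt,\eps]$ by
\[
\Lambda(G)=\frac{d!}{d+1}\,\eps^{-Md}\sum_{i,b}\omega^{-bd}\,G(\vz_{i,b}(\eps),\eps).
\]
It vanishes on $P$. Let $g\in\C[\vt]$ be homogeneous of degree $j$. Then $\Lambda(g)=0$ unless $j\equiv d\pmod{d+1}$, in which case
\[
\Lambda(g)=d!\,\eps^{M(j-d)}\sum_ig(\va_i(\eps)).
\]
For $j=d$, this lies in $\lambda_f(g)+\eps\,\C[\eps]$, by Observation~\ref{obs:apolar}. For $j\ge2d+1$, its order in $\eps$ is at least $M(j-d)-pj>0$. Also $\lambda_f(g)=0$ whenever $j\ne d$.

It follows that for every $G$, $\Lambda(G)$ is a polynomial in $\eps$ with constant term $\lambda_f(G(\vt,0))$. So $\lambda_f$ vanishes on the ideal $P_0$, and hence $P_0\subseteq f^\perp$.

\item[$J\subseteq P_0$.]
By items 1 and 5 of Theorem~\ref{thm:multiplier}, $\cJ(\fa)\subseteq\cJ(P_{i,b}^{\,n})=P_{i,b}$ for all $i,b$. So $\cJ(\fa)\subseteq P$.

The ideal $\fa$ contains the product of the $P_{i,b}^{\,n}$, and each $P_{i,b}$ restricts to $\mm$ at $\eps=0$. Thus $\fa_0$ contains a power of $\mm$, and in particular it is nonzero. The restriction theorem for the hyperplane $\eps=0$ now gives $J\subseteq\cJ(\fa)|_{\eps=0}\subseteq P_0$.

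\item[The colength of $J$.]
Each $\C[\vt,\eps]/P_{i,b}^{\,n}$ is a free $\C[\eps]$-module of rank $\binom{2n-1}{n}$. A basis is given by the monomials of degree less than $n$ in $\vt-\vz_{i,b}(\eps)$. The module $\C[\vt,\eps]/\fa$ embeds in the direct sum of these modules. Since $\C[\eps]$ is a principal ideal domain, it is free of rank at most $\binom{2n-1}{n}(d+1)R$.

Reducing modulo $\eps$ shows that the colength of $\fa_0$ equals this rank. As $\fa_0\subseteq J$, the colength of $J$ is no larger.
\end{description}

Finally, $J$ is integrally closed, and it is $\mm$-primary because $\fa_0\subseteq J\subseteq f^\perp$.
\end{proof}

Since $\binom{2n-1}{n}\le4^n$, Lemmas~\ref{lem:upper} and~\ref{lem:lower} prove Theorem~\ref{thm:measure}.

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
Applying (b) to $f^\perp$ and using Lemma~\ref{lem:upper} gives (a).

Conversely, assume (a), and let $I$ be $\mm$-primary of colength $r$. Then $\mm^r\subseteq I$. Let $I_c=\{g:g(c\,\vt)\in I\}$, and let $I'=I_1\cap\cdots\cap I_r$. Then $\mm^r\subseteq I'\subseteq I$, and $I'$ has colength at most $r^2$. By interpolation in $c$, a polynomial lies in $I'$ exactly when all its homogeneous components lie in $I$. So $I'$ is homogeneous.

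The functionals that vanish on $I'$ therefore have a basis $\lambda_{f_1},\ldots,\lambda_{f_m}$, where $m\le r^2$ and each $f_i$ is homogeneous of degree less than $r$. By Observation~\ref{obs:apolar}, $I'=\bigcap_if_i^\perp$ and $\DPD{f_i}\le r^2$. By (a) and Lemma~\ref{lem:lower}, each $f_i^\perp$ contains an integrally closed $\mm$-primary ideal of colength $(2^nr)^{O(1)}$; if $f_i$ is a constant, we take $\mm$ itself. The intersection of these ideals satisfies (b).
\end{proof}

\section{Approximate decompositions}

Identify forms of degree $j$ with symmetric tensors in $(\C^n)^{\otimes j}$. Let $(\cdot,\cdot)$ be the resulting Hermitian product, linear in the first argument, and let $N_j=\binom{n+j-1}{j}$. For a unit vector $\vz\in\C^n$, the form $\kappa_{\vz}=\ip{\bar\vz}{\vx}^d$ has norm $1$, and $(h,\kappa_{\vz})=h(\vz)$ for every form $h$ of degree $d$. Integrating against the uniform probability measure on the unit sphere, we have the classical identity
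\begin{equation}\label{eq:sphere}
(g,h)=N_j\int g(\vz)\,\overline{h(\vz)}\,d\vz\qquad\text{for forms $g,h$ of degree $j$.}
\end{equation}
It follows that every form $f$ of degree $d$ is an integral of powers:
\begin{equation}\label{eq:reproduce}
f=N_d\int f(\vz)\,\kappa_{\vz}\,d\vz .
\end{equation}
Having few partial derivatives makes the total mass of this integral small.

\begin{lemma}\label{lem:mass}
Let $r=\DPD{f}$ and $T=N_d\int|f(\vz)|\,d\vz$. Then $T\le2^{n-1}\sqrt r\,\|f\|$.
\end{lemma}
\begin{proof}
Let $a=\lfloor d/2\rfloor$ and $b=\lceil d/2\rceil$. View the tensor of $f$ as a matrix with $a$ indices on one side and $b$ on the other. Its rows are scaled derivatives of $f$, so its rank is at most $r$. The singular value decomposition then gives
\[
f=\sum_{i\le r}\sigma_i\,u_i\,v_i,\qquad\sigma_i\ge0,\qquad\sum_i\sigma_i^2=\|f\|^2,
\]
where $u_i$ and $v_i$ are forms of norm $1$ and of degrees $a$ and $b$.

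By Cauchy--Schwarz and~\eqref{eq:sphere}, $\int|u_iv_i|\le1/\sqrt{N_aN_b}$. Hence $T\le\sqrt r\,\|f\|\cdot N_d/\sqrt{N_aN_b}$. Finally, $N_b\ge N_a$, and
$N_d/N_a=\prod_{i=1}^{n-1}\frac{d+i}{a+i}\le2^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Sample $\vz$ with density $N_d|f(\vz)|/T$, and let $X=T\,\frac{f(\vz)}{|f(\vz)|}\,\kappa_{\vz}$. Then $X$ is a $d$-th power of norm $T$, and $\mathbb E[X]=f$ by~\eqref{eq:reproduce}. The average $g$ of $R$ independent samples satisfies $\mathbb E\|g-f\|^2\le T^2/R$. By Lemma~\ref{lem:mass}, it suffices to take $R=\lceil4^{n-1}r/\delta^2\rceil\le4^nr/\delta^2$.
\end{proof}

\section{Discussion}

We have shown that partial derivatives determine the Waring rank up to a factor of $n!\cdot\mathrm{poly}(n,d)$, and that integral closure determines the border Waring rank of log-variate forms up to a polynomial.

The immediate open problem is to replace $n!$ in Theorem~\ref{thm:exact} by $2^{O(n)}$. This would match Remark~\ref{rmk:necessary} and answer Question~\ref{q:main} for all log-variate forms. The factor $n!$ enters only through Lech's inequality, which is asymptotically tight for high powers of $\mm$. Those ideals are already integrally closed, so they are no obstacle to statement (b) of Corollary~\ref{cor:equiv}. Theorem~\ref{thm:approx} is further evidence: any log-variate counterexample would be within inverse polynomial relative distance of a form of polynomial Waring rank.

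For forms in many variables, the first step would be to reduce the loss of $4^n$ in Theorem~\ref{thm:measure}. It comes from thickening each point to order $n$, regardless of how many points there are. Does some version of Lemma~\ref{lem:lower} hold with a loss that is polynomial in $n$ and the border rank? That would make $\IC$ a complete measure for all forms, including the determinant.

\end{document}
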